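# Scaling of the magnetic subbands of Fibonacci superlattices in weak fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy levels of an infinite Fibonacci superlattice in a weak magnetic field $B$, perpendicular to the growth direction, are studied analytically. We use the effective mass approximation, with arbitrary wells and barriers. We prove that the $n$th subband lies at a height of order $[(n+1)B]^\gamma$ above the zero-field band edge, and that after rescaling it converges to a self-similar limit. The exponent $\gamma$ is obtained in closed form from one transfer matrix invariant $J$. For $J>0$, which holds in the usual GaAs–(Ga,Al)As structures, $1<\gamma<2$. In that case every subband has a width of exact order $B^\gamma$, and the gaps between subbands are bounded by $CB^\gamma e^{-cn}$. Flat Landau levels are thus never recovered, however weak the field. They are recovered precisely when $J=0$.

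## I. INTRODUCTION

Semiconductor superlattices were introduced by Esaki and Tsu in 1970 [1]. Fifteen years later Merlin *et al.* grew one whose layers follow the Fibonacci sequence [2]. A magnetic field perpendicular to the growth direction $z$ is a natural probe of such structures, since it confines the electron to an orbit of adjustable size. In a periodic superlattice the levels inside a miniband are practically independent of the orbit center $z_0$ [3]. Cruz, Piazza and Pavesi [4] developed a transfer matrix scheme for arbitrary layer sequences and applied it to Fibonacci samples 1000–1500 Å thick. They found strongly dispersive levels at 5 T and a flat dispersion in a low-order sample at 1 T, and suggested that the field destroys the self-similarity of the spectrum.

The Fibonacci problem has been approached in two ways. The first is numerical. Calculations [5,6] and experiments [7] show an approximate self-similarity between fields related by even powers of the golden mean $\tau=(1+\sqrt5)/2$. The second is perturbative. Fuchs, Mosseri and Vidal [8] expressed the broadening of a Landau level through the structure factor of the potential. For the Fibonacci chain their formula gives a width proportional to $B$, with a log-periodic factor. It assumes a potential much smaller than the cyclotron energy, which fails for a given sample as $B\to0$, and the effect of Landau level mixing is left open there. Rigorous criteria for dispersion exist for some potentials of one variable [9]. Dispersion is not automatic, however: certain non-constant periodic potentials leave a Landau level exactly flat [10].

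In this paper we obtain the weak-field law for arbitrary barrier heights, with all level mixing included. We build on the zero-field theory of the trace map [11,12,13] and on the self-similar ground states of quasiperiodic chains [14,15]. In particular, the period-two orbit of the trace map and its multiplier $\Lambda$ are known from the band-edge analysis of Ref. [14]. The new results are the magnetic scaling limit, its exponent, the positivity of all the limiting widths, and the estimate of the gaps.

The Appendix contains the transfer matrix analysis at zero field. Section II defines the model and states the result. Section III describes the ground state, and Section IV derives the weak-field limit. The widths of the subbands are treated in Section V and the gaps in Section VI. Section VII is a summary.

## II. MAGNETIC FIELD PERPENDICULAR TO z

For an electron with no momentum along the field, the envelope function $\Psi$ is an eigenfunction of

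$$H=-\frac{d}{dz}\,p(z)\frac{d}{dz}+V(z)+B^2w(z)(z-z_0)^2 .\tag{1}$$

Here $p=\hbar^2/2m^*$, $w=e^2/2m^*$, and $\Psi$ and $p\Psi'$ are continuous. The superlattice is made of two blocks, $a$ and $b$. On each block $p,V,w$ may be any bounded piecewise continuous functions, with $p$ and $w$ bounded below by a positive constant. Units are fixed once and for all. The letters $C,c$ denote positive constants depending on the blocks, and $X\asymp Y$ means $cY\le X\le CY$.

The Fibonacci words are $W_{-1}=b$, $W_0=a$ and $W_{f+1}=W_fW_{f-1}$. Their lengths have the form $L_f=L\tau^f+L'(-\tau)^{-f}$. Since $W_{2k+2}=W_{2k}W_{2k-1}W_{2k}$, the words $W_{2k}W_{2k}$ centered at $z=0$ converge to a two-sided sequence. This is our superlattice. Each of its finite words occurs in $W_f$ for all large $f$.

For every $k\ge0$ the superlattice is divided into *tiles of level $k$*, which are copies of $W_{2k}$ (type $a$) and $W_{2k-1}$ (type $b$). The types follow the same sequence at every level. The end points of the tiles are the *nodes* $s_j^{(k)}$, with $s_0^{(k)}=0$. Between the origin and the $j$th node there are $n_a=\lceil (j+1)/\tau\rceil-1$ tiles of type $a$ and $n_b=j-n_a$ of type $b$, counted with sign. Hence $n_a-\tau n_b$ is bounded and, uniformly in $j$,

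$$\tau^{-2k}s_j^{(k)}=\hat s_j+O(\tau^{-4k}),\qquad \hat s_j=L(n_a+n_b/\tau).\tag{2}$$

Let $E_n(B,z_0)$, $n=0,1,\dots$, be the eigenvalues of (1) in increasing order. The width of the $n$th subband and the gap above it are

$$\Delta_n=\sup_{z_0}E_n-\inf_{z_0}E_n,\qquad G_n=\max\{0,\ \inf_{z_0}E_{n+1}-\sup_{z_0}E_n\}.\tag{3}$$

Let $E_*$ be the bottom of the spectrum at $B=0$, and let $M_a,M_b$ be the transfer matrices of the blocks at that energy. We define

$$J=\operatorname{tr}(M_bM_aM_b^{-1}M_a^{-1})-2=-\det(M_aM_b-M_bM_a).\tag{4}$$

The Appendix shows that $J\ge0$. We define $P\geq4$ and $\Lambda,r>1$ by

$$P=\tfrac12\big(3+\sqrt{25+4J}\big),\qquad \Lambda+\Lambda^{-1}=2P-1,\qquad r+r^{-1}=P-1,\tag{5}$$

and we put

$$\Theta=\tau^2\sqrt\Lambda,\qquad \gamma=\ln\Lambda/\ln\Theta .\tag{6}$$

For $J=0$ one has $r=\tau^2$, $\Lambda=\Theta=\tau^4$ and $\gamma=1$. For $J>0$ one has $\Lambda>\tau^4$ and $1<\gamma<2$.

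**Theorem.** *There is $B_0>0$ for which the following statements hold.*

*(i) For all $z_0$ and all $n,B$ with $0<(n+1)B\le B_0$,*

$$E_n(B,z_0)-E_*\asymp[(n+1)B]^\gamma .\tag{7}$$

*(ii) For each $n$ the limit*

$$\hat E_n(B,z_0)=\lim_{k\to\infty}\Lambda^k\big[E_n(\Theta^{-k}B,\tau^{2k}z_0)-E_*\big]\tag{8}$$

*exists, uniformly for $z_0\in\mathbb R$ and $B$ in compact subsets of $(0,\infty)$. There is a continuous function $F_n$, of period $\ln\Theta$, such that*

$$\Delta_n(B)=B^\gamma\,[F_n(\ln B)+o(1)]\qquad(B\to0).\tag{9}$$

*(iii) If $J>0$, every $F_n$ is strictly positive everywhere. If $J=0$, then $\hat E_n$ is a fixed multiple of $(n+\frac12)B$, and $F_n=0$.*

*(iv) If $J>0$, then for all $n,B$ with $0<(n+1)B\le B_0$,*

$$G_n(B)\le CB^\gamma e^{-cn}.\tag{10}$$

Thus for $J>0$ the ratio of the width of a subband to the level spacing stays bounded away from zero as $B\to0$. Summing (10) shows moreover that the subbands cover a fixed interval $[E_*,E_*+c]$, except for a set of total length $O(B^\gamma)$.

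As an example, take blocks consisting of a well of width $d_w$ followed by a barrier of height $V_0$ and width $d_a$ or $d_b$, as in Ref. [4]. Then $0<E_*<V_0$. Let $k_w$ be the wave number in the well and $k_b$ the decay constant in the barrier at this energy, and let $\sigma=k_wm_b^*/k_bm_w^*$. The barrier matrices commute with each other, so (4) gives

$$J=(\sigma+\sigma^{-1})^2\sin^2(k_wd_w)\,\sinh^2[k_b(d_b-d_a)].\tag{11}$$

The energy $E_*$ lies below the lowest level of a well with hard walls, so $0<k_wd_w<\pi$. Hence $J>0$ whenever $d_a\ne d_b$. The periodic superlattice has $J=0$.

For small $J$, Eqs. (5) and (6) give $\gamma=1+J/(60\sqrt5\,\ln\tau)+O(J^2)$. The exponent 1 of first-order theory and the field ratio $\tau^4$ are therefore the limits of $\gamma$ and $\Theta$ at weak modulation. For $J\to\infty$, $\gamma$ tends to 2.

## III. THE GROUND STATE OF THE FIBONACCI SUPERLATTICE

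In this section $B=0$ and $E=E_*$. The lowest Dirichlet eigenvalue of any bounded interval is larger than $E_*$, so no nontrivial solution has two zeros. For an interval $I$, let $D(I)$ be the value at its right end of the solution that starts at its left end with $\Psi=0$, $p\Psi'=1$. Then $D(I)>0$.

Suppose first that $J>0$. We describe a solution at a given point by the components $y=(y_1,y_2)^T$ of $(\Psi,p\Psi')$ in a basis $v_1,v_2$ of determinant 1. Let $M_f$ be the transfer matrix of $W_f$ in this basis. Let $\phi=(\phi_1,\phi_2)$ be the row of the two solutions starting from $v_1$ and $v_2$, and put

$$Q_f=\int_{W_f}\phi^T\phi\,dz,\qquad Q^w_f=\int_{W_f}w\,\phi^T\phi\,dz,\qquad S=\operatorname{diag}(r^{1/2},r^{-1/2}).$$

The Appendix shows that the basis can be chosen so that, for $f=2k$ (type $x=a$) and $f=2k-1$ (type $x=b$),

$$S^{-k}M_fS^k\to\hat M_x,\qquad \Lambda^{-k}S^kQ_fS^k\to\hat Q_x,\qquad \Lambda^{-k}S^kQ^w_fS^k\to\bar w\,\hat Q_x .\tag{12}$$

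No entry of $\hat M_x$ vanishes, $\hat Q_x$ is positive definite, and $\bar w>0$ is a constant.

Let $\phi$ start at $z=0$, with $\phi(0)=(\ell_1,\ell_2)$. Then $\phi(L_{2k})=(\ell_1,\ell_2)M_{2k}$. By (12), the ratio $\phi_1(L_{2k})/\phi_2(L_{2k})$ tends to zero, whether or not $\ell_1=0$. So $\phi_1$ is the locally uniform limit of solutions whose only zero is $L_{2k}$. It cannot change sign, and hence has no zero. Rescaling the basis, we take $\psi=\phi_1>0$ with $\ell_1=1$. We introduce

$$\rho(z)=\int_0^z\frac{dz'}{p\psi^2},\qquad \mu(z)=\int_0^z\psi^2dz',\qquad \nu(z)=\int_0^z w\psi^2dz',\tag{13}$$

and use the same letters for the corresponding measures.

**Lemma 1.** *Uniformly in $k$, every tile $T=[s,s']$ of level $k$ satisfies*

$$\psi(s')\asymp\psi(s),\qquad \rho(T)\asymp r^k\psi(s)^{-2},\qquad \mu(T)\asymp\nu(T)\asymp(\Lambda/r)^k\psi(s)^2 .\tag{14}$$

*Proof.* If an interval $I$ has transfer matrix $N$, then $D(I)=(1,\ell_2)N(-\ell_2,1)^T$. For a tile of type $x$ this gives $r^{-k}D(T)\to\hat M_x^{12}\neq0$. Since $D>0$, we get $D(T)\asymp r^k$. For two consecutive tiles $T=[s,s']$ and $T'=[s',s'']$ it gives $D(T\cup T')\le Cr^k$.

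The solution that defines $D$ on $[s,s']$ is $\psi(s)\psi(z)[\rho(z)-\rho(s)]$. Hence

$$\rho([s,s'])=\frac{D([s,s'])}{\psi(s)\psi(s')}\tag{15}$$

for every interval. The additivity of $\rho$ now reads

$$D(T\cup T')\,\psi(s')=D(T)\,\psi(s'')+D(T')\,\psi(s).$$

All terms are positive, so $\psi(s),\psi(s'')\le C\psi(s')$. This proves the first two relations in (14).

At a node of level $k$, put $\hat y=(y_1,r^ky_2)^T$. The value of the solution there is $\hat y_1+\ell_2r^{-k}\hat y_2$, and crossing a tile multiplies $\hat y$ by $S^{-k}M_fS^k$. The linear map from $\hat y(s)$ to the values at $s$ and $s'$ is invertible for each $k$, since $D>0$. It has an invertible limit, since $\hat M_x^{12}\ne0$. For the solution $\psi$ we therefore have $|\hat y(s)|\asymp\psi(s)$. The last relation follows from (12) and $\mu(T)=r^{-k}\hat y^TS^kQ_fS^k\hat y$. ∎

In particular $\rho(T)\mu(T)\asymp\Lambda^k$, and neighboring tiles have comparable measures. Moreover, each of the two or three subtiles of $T$ carries a fraction between $c$ and $1-c$ of each measure of $T$. Define

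$$\rho_k(z)=r^{-k}\rho(\tau^{2k}z),\qquad \mu_k(z)=(r/\Lambda)^k\mu(\tau^{2k}z),\qquad \nu_k(z)=(r/\Lambda)^k\nu(\tau^{2k}z).\tag{16}$$

**Lemma 2.** *The functions $\rho_k,\mu_k,\nu_k$ converge locally uniformly to $\hat\rho,\hat\mu,\bar w\hat\mu$. The limits are continuous and strictly increasing, and*

$$\hat\rho(\tau^2z)=r\hat\rho(z),\qquad \hat\mu(\tau^2z)=(\Lambda/r)\hat\mu(z).\tag{17}$$

*Proof.* For the solution $\psi$, $\hat y(0)=(1,0)^T$. By (12), $\hat y(s_j^{(k)})$ converges for each fixed $j$. So does $\psi(s_j^{(k)})$, and its limit is positive by Lemma 1. By (12) and (15), the three scaled measures of the $j$th tile converge, and the ratio of the third to the second tends to $\bar w$. The same holds for tiles of level $k-l$, for each fixed $l$.

By (2), the scaled end points of these tiles tend to the points $\tau^{-2l}\hat s_j$, which are dense. On a fixed bounded interval, the scaled measures of the tiles of level $k-l$ lie between constant multiples of $c^l$ and $(1-c)^l$. The limits thus extend to continuous, strictly increasing functions, and monotonicity makes the convergence locally uniform. Equation (17) follows from (16). ∎

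Both lemmas also hold for $J=0$. In that case $M_a$ and $M_b$ have a common eigenvector. If it were not real, both matrices would be rotations in a common basis. Then $D$ would be a constant times the sine of the accumulated angle, and could not be positive for all words. So the eigenvector is real.

The corresponding solution $\psi$ is, on each block of a given type, a multiple of one fixed function. It has no zero, since one zero would imply infinitely many. Let $e^{\theta_a}$ and $e^{\theta_b}$ be its multipliers. The traces of the $M_f$ are bounded (see the Appendix), which forces $\theta_b=-\tau\theta_a$. With $\psi(0)=1$, at the $j$th node we have $\ln\psi=\theta_a(n_a-\tau n_b)$. This quantity and the type of the next block are bounded piecewise continuous functions of $(j+1)/\tau$ modulo 1. Hence $\psi\asymp1$, which gives Lemma 1. Weyl's equidistribution theorem gives Lemma 2, with $\hat\rho$ and $\hat\mu$ linear.

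## IV. THE WEAK FIELD LIMIT

We write $\Psi=\psi u$ and $u_\rho=du/d\rho$. Integration by parts shows that the numbers $E_n-E_*$ are the min-max values of

$$\frac{\int|u_\rho|^2d\rho+B^2\int(z-z_0)^2|u|^2d\nu}{\int|u|^2d\mu}\tag{18}$$

over compactly supported $u$. This is the problem of an inhomogeneous string, for which we use estimates familiar from analysis on fractals [16]. For intervals $T\subset I$, the Cauchy–Schwarz inequality gives

$$\sup_I|u|^2\le2\rho(I)\int_I|u_\rho|^2d\rho+\frac{2}{\mu(T)}\int_T|u|^2d\mu .\tag{19}$$

**Proof of (i).** Choose $k\ge0$ with $(n+1)B\asymp\Theta^{-k}$. Then

$$\Lambda^{-k}\asymp[(n+1)B]^\gamma\asymp B^2(n+1)^2\tau^{4k}.$$

On three consecutive tiles of level $k$, take the *plateau function* which equals 1 on the middle tile and falls to zero, linearly in $\rho$, on the outer ones. By Lemma 1 its kinetic term in (18) is at most $C\Lambda^{-k}$. There are $n+1$ disjoint triples within a distance $C(n+1)\tau^{2k}$ of $z_0$. This proves the upper bound.

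For $n\ge4$, at most $n$ tiles come within a distance $cn\tau^{2k}$ of $z_0$. Require that $u$ have zero $\mu$-average on each of them. On these tiles

$$\int_T|u|^2d\mu\le\mu(T)\rho(T)\int_T|u_\rho|^2d\rho .$$

On all the other tiles the magnetic potential is at least $c\Lambda^{-k}$. The max-min principle gives the lower bound.

For $n\le3$ it suffices to bound $E_0$. Let $I$ consist of the tile containing $z_0$, one tile on its left and two on its right, and let $T$ be the rightmost of these. On $T$ and outside $I$ the magnetic potential is at least $c\Lambda^{-k}$. Inequality (19) then shows that (18) is at least $c\Lambda^{-k}$. ∎

**Proof of (ii).** Let $\lambda_n^k(B,z_0)$ denote the expression under the limit in (8). Changing variables in (18), we see that it is the $n$th eigenvalue of the form

$$h_k[u]=\int|u_\rho|^2d\rho_k+B^2\int(z-z_0)^2|u|^2d\nu_k\tag{20}$$

in $L^2(\mu_k)$, where now $u_\rho=du/d\rho_k$. In these variables the tiles of level $k$ have length $\asymp1$, and $\rho_k(T)\mu_k(T)\asymp1$. By (19),

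$$\sup_T|u|^2\le C\rho_k(T)\,\|u\|_T^2,\qquad \|u\|_T^2:=\int_T|u_\rho|^2d\rho_k+\int_T|u|^2d\mu_k .\tag{21}$$

Fix $n$ and a compact range of $B$. The constants in the rest of this proof may depend on both. By (i), $\lambda^k_n\le C$ for large $k$. Let $\lambda_n^{k,R}$ be the eigenvalue with Dirichlet conditions at $z_0\pm R$. We claim that for large $R$, uniformly in $k$ and $z_0$,

$$0\le\lambda_n^{k,R}-\lambda_n^k\le C/R .\tag{22}$$

Let $u_0,\dots,u_n$ be the normalized eigenfunctions. The region $R/2\le|z-z_0|\le R$ contains at least $cR$ tiles on each side, and the magnetic potential exceeds 1 there. So we can select a tile $T_\pm$ on each side with $\sum_i\|u_i\|^2_{T_\pm}\le C/R$. Let $\chi$ equal 1 between these tiles, vanish beyond them, and be linear in $\rho_k$ on them. For a normalized combination $u$ of the $u_i$, (21) gives $h_k[\chi u]\le h_k[u]+C/R$. The loss of squared norm is at most $C/R^2$. This proves (22).

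Next fix $R$, and let $(B_k,z_{0,k})\to(B,z_0)$. We map the window $[z_{0,k}-R,z_{0,k}+R]$ onto $[0,1]$ by an affine function of $\rho_k$. The kinetic term becomes a convergent multiple of the standard form on $H^1_0(0,1)$. By Lemma 2 the other two measures converge weakly. The unit ball of $H_0^1(0,1)$ is compact in $C[0,1]$, so the integrals of $|u|^2$ against these measures converge uniformly on it. The min-max values therefore converge. Thus $\lambda_n^{k,R}$ converges, locally uniformly in $(B,z_0)$, to a continuous limit.

The convergence is in fact uniform for $z_0\in\mathbb R$. Indeed, $\lambda_n^{k,R}$ depends only on the layers inside the window, and these are covered by a word of at most $CR$ tiles. A copy of this word occurs within a distance of the origin that depends only on $R$. By (2), the translation carrying the word to its copy converges as $k\to\infty$, uniformly in $z_0$.

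Together with (22), this proves (8). It also identifies $\hat E_n$ as the $n$th eigenvalue, in $L^2(\hat\mu)$, of the closure of the form

$$\hat h[u]=\int|u_\rho|^2d\hat\rho+\bar wB^2\int(z-z_0)^2|u|^2d\hat\mu\tag{23}$$

defined on compactly supported functions. Its resolvent is compact, by (19) and the growth of the potential.

From (8), $\hat E_n(B/\Theta,\tau^2z_0)=\Lambda^{-1}\hat E_n(B,z_0)$. From (23), $\hat E_n(B,z_0)\le\hat E_n(B',z_0)\le(B'/B)^2\hat E_n(B,z_0)$ for $B'>B$. Hence

$$F_n(\ln B)=B^{-\gamma}\Big(\sup_{z_0}\hat E_n-\inf_{z_0}\hat E_n\Big)$$

is continuous and has period $\ln\Theta$. The uniformity in (8) gives (9). ∎

For $J=0$, $\hat\rho$ and $\hat\mu$ are linear, and (23) is a harmonic oscillator. This proves the second half of (iii).

## V. DISPERSION OF THE SUBBANDS

Let $J>0$, fix $B$ and $n$, and suppose that $\hat E_n(B,z_0)$ has the same value $\mathcal E$ for all real $z_0$. We derive a contradiction by giving the orbit center complex values $\zeta$. The idea of excluding a constant band by complex continuation is due to Thomas [17].

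Restrict (23), with $z_0=\zeta$, to the half-lines $\mathbb R_\pm$. The term linear in $z$ has relative form bound zero. With a Dirichlet condition at $0$ we therefore obtain two entire families of operators with compact resolvent [18, Chap. VII]. For real $\zeta\to\mp\infty$, $\mathcal E$ is not an eigenvalue on $\mathbb R_\pm$. By the analytic Fredholm theorem, it is an eigenvalue only for a discrete set of $\zeta$.

Outside this set there is a unique solution $u_\pm$ of energy $\mathcal E$ that belongs to the form domain on $\mathbb R_\pm$ and has $u_\pm(0)=1$. Its derivative $m_\pm(\zeta)=(u_\pm)_\rho(0)$ is meromorphic in $\zeta$. Integration by parts gives

$$\mp m_\pm=\int_{\mathbb R_\pm}|(u_\pm)_\rho|^2d\hat\rho+\int_{\mathbb R_\pm}\big[\bar wB^2(z-\zeta)^2-\mathcal E\big]|u_\pm|^2d\hat\mu,\tag{24}$$

and so

$$\operatorname{Im}m_\pm=\pm2\bar wB^2\operatorname{Im}\zeta\int_{\mathbb R_\pm}(z-\operatorname{Re}\zeta)\,|u_\pm|^2d\hat\mu .\tag{25}$$

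For a Dirichlet eigenfunction the same identities hold with zero on the left. Consequently, for $\operatorname{Im}\zeta>0$ and $\operatorname{Re}\zeta\le0$, the function $m_+$ has no pole and has a positive imaginary part. The same is true of $m_-$ for $\operatorname{Im}\zeta>0$ and $\operatorname{Re}\zeta\ge0$.

By assumption there is an eigenfunction on the whole line for every real $\zeta$. Thus $m_+=m_-$ on the real axis, outside a discrete set, and the two coincide with one meromorphic function $m$. This function maps the upper half-plane into itself and is real on the real axis. It has finitely many poles, since $m_+$ has none far to the left and $m_-$ has none far to the right. Its Herglotz representation therefore reduces to

$$m(\zeta)=A\zeta+A'+\sum_{j=1}^N\frac{A_j}{\zeta_j-\zeta}.$$

In particular $m(\zeta)=O(|\zeta|)$ at infinity.

Now take $\zeta=-\Lambda^{l/2}$ with $l$ large, and $T=[0,\tau^{-2l}]$. By (17), both $\hat\rho(T)$ and $[\zeta^2\hat\mu(T)]^{-1}$ are constant multiples of $r^{-l}$. Inequality (19) and Eq. (24) give, with constants that may depend on $B$,

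$$1=u_+(0)^2\le Cr^{-l}\left(\int_T|(u_+)_\rho|^2d\hat\rho+\zeta^2\int_Tu_+^2\,d\hat\mu\right)\le C'r^{-l}\,|m(\zeta)|.$$

Hence $r^l=O(\Lambda^{l/2})$, that is, $r^2\le\Lambda$. But (5) gives

$$(r^2+r^{-2})-(\Lambda+\Lambda^{-1})=P(P-4)>0,$$

so $r^2>\Lambda$. This contradiction completes the proof of (iii).

## VI. GAPS BETWEEN THE SUBBANDS

Let $J>0$. To prove (iv) we use a gap of the zero-field spectrum as a tunneling barrier. The states beyond the barrier sweep through the given energy as the orbit center moves.

### Transfer matrices near the band edge

Both types of tile occur at the origin, since $W_{2k-1}$ is a prefix of $W_{2k}$ for $k\geq1$. On them $\phi_2=\psi(\rho+\ell_2)$. In the scaled coordinate, the matrix measure $\Lambda^{-k}S^k\phi^T\phi S^kdz$ is therefore

$$\xi^T\xi\,d\mu_k,\qquad \xi=(1,\ \rho_k+\ell_2r^{-k}).\tag{26}$$

By Lemma 2 it converges weakly to a measure without atoms. The measure weighted by $w$ converges to $\bar w$ times the same limit.

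Shift the energy on a tile by $\Lambda^{-k}[\epsilon-\kappa w(z)+\delta(z)]$, with $\epsilon$ and $\kappa$ bounded. Iterating Eq. (A6) expands the matrix acting on $\hat y$ in ordered integrals against these measures. The $j$th term is bounded by $C^j/j!$. For $\delta=0$ each term converges, so the matrix tends uniformly to $\hat M_x(\epsilon-\bar w\kappa)$, where $\hat M_x(\cdot)$ is an entire function. A bounded $\delta$ changes the matrix by $O(\sup|\delta|)$, uniformly in $k$.

On an arbitrary tile $T$, $d\mu_k$ is the measure (26) evaluated on the vector $\hat y$ of $\psi$, and $|\hat y|^2\asymp\mu_k(T)$. The primitive of $d\nu_k-\bar w\,d\mu_k$ on $T$ is thus $o(1)\mu_k(T)$. Integrating by parts and using (21), we obtain, uniformly in $T$ as $k\to\infty$,

$$\Big|\int_T|u|^2(d\nu_k-\bar w\,d\mu_k)\Big|\le o(1)\,\|u\|_T^2 .\tag{27}$$

**Lemma 3.** *There are $g>0$ and a real basis in which all real matrices close enough to $\hat M_a(g)$ or $\hat M_b(g)$ preserve the cone $|y_2|\le|y_1|$ and at least double $|y_1|$ on it.*

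*Proof.* Put $\hat M_{-1}=\hat M_b(\epsilon)$, $\hat M_0=\hat M_a(\epsilon)$ and $\hat M_{f+1}=\hat M_{f-1}\hat M_f$. By construction,

$$\hat M_{f+2}(\epsilon)=S\hat M_f(\Lambda\epsilon)S^{-1}.$$

The traces $\hat t_f(\epsilon)$ obey (A1) and (A2), with the same $J$ for all $\epsilon$. On the unit disk $|\hat t_f|\le\exp(C\tau^f)$ for all $f$. The scaling relation then shows that each $\hat t_f$ has order at most $2\ln\tau/\ln\Lambda<1/2$.

By the Appendix, one of $\hat t_{-1},\hat t_0$ has a value in $(1,2)$ and a nonzero derivative at $\epsilon=0$. By Wiman's theorem, a non-constant entire function of order less than $1/2$ is unbounded on every ray [19, Chap. 3]. So there is a small $\epsilon>0$ for which the sequence $|\hat t_f(\epsilon)|$ has a term smaller than 2 and a later term larger than $2+\sqrt J$.

We now use Sütő's escape argument [12]. By (A2), a term whose two neighbors are at most 2 in modulus is itself at most $2+\sqrt J$. Hence $|\hat t_{f-1}|\le2<|\hat t_f|,|\hat t_{f+1}|$ for some $f$. Induction in (A1) gives $|\hat t_{j+1}|>|\hat t_j\hat t_{j-1}|/2$ for all $j>f$, and so $|\hat t_j|\to\infty$.

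For large even $j$, diagonalize $\hat M_j=\operatorname{diag}(\alpha,1/\alpha)$ with $|\alpha|>1$. The entries $N^{il}$ of $\hat M_{j-1}$ then satisfy

$$N^{12}N^{21}=-\frac{J}{(\alpha-1/\alpha)^2},\qquad N^{11}=\frac{\hat t_{j+1}-\hat t_{j-1}/\alpha}{\alpha-1/\alpha},\qquad N^{22}=\frac{1+N^{12}N^{21}}{N^{11}} .$$

Rescale the basis so that $|N^{12}|=|N^{21}|$. In both matrices the upper left entry now diverges with $j$, and the other three tend to zero. The lemma follows with $g=\Lambda^{j/2}\epsilon$, for one large $j$. ∎

### Proof of (iv)

For bounded $n$, (10) follows from (7). Let $n$ be large, suppose $G_n>0$, and let $E$ be the midpoint of the gap. Choose $k$ so that $\epsilon=\Lambda^k(E-E_*)$ lies in $[2g,2g\Lambda)$. By (7), $k$ is as large as we wish if $B_0$ is small, and the scaled field $\beta=\Theta^kB$ satisfies $\beta\asymp1/n$. We work with the form (20) at field $\beta$.

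Define $Z,Y\asymp n$ by

$$\bar w\beta^2Z^2=\epsilon-g,\qquad \bar w\beta^2Y^2=\epsilon .$$

Let $z_0$ vary from $-Z$ to $-Z+\eta Z$, where $\eta$ is a small fixed number. On $[0,\eta Z]$ we have $\beta^2(z-z_0)^2=\beta^2Z^2+O(\eta)$. So the matrices of the tiles $T_0,\dots,T_N$ contained in this interval satisfy Lemma 3, and $N\ge cn$.

Let $u$ be the real solution of energy $\epsilon$ that decays at $+\infty$. It depends continuously on $z_0$. We first show that its direction at $z=0$ makes a complete turn. Let $z_*$ be a node nearest to $Y-Z+\eta Z/3$.

For $z_0=-Z$ we have $\bar w\beta^2(z-z_0)^2\ge\epsilon+c$ on $[z_*,\infty)$. By (27), the Dirichlet spectrum of this half-line lies above $\epsilon$, so $u$ has no zero there.

For $z_0=-Z+\eta Z$ we have $\bar w\beta^2(z-z_0)^2\le\epsilon-c$ on $[z_*,z_*+\eta Z/3]$. Fix $l$ so large that plateau functions on tiles of level $k+l$ have a scaled kinetic energy below $c/2$. By (27), any triple of such tiles in this interval has a Dirichlet eigenvalue below $\epsilon$, and so contains a zero of $u$. For large $n$ this gives at least three zeros beyond $z_*$. On $(0,z_*)$ the potential has decreased, so by Sturm's comparison theorem at most one zero has been lost.

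The number of zeros on $(0,\infty)$ has thus increased by at least two, and the Prüfer angle at $z=0$ has changed by more than $\pi$. We may therefore choose $z_0$ so that the vector $\hat y$ of $\psi u$ at $z=0$ lies in the cone of Lemma 3. Then $|\hat y|$ grows by a factor of at least $c\,2^N$ from $T_0$ to $T_N$.

On each of these tiles, with $\psi,u,u_\rho,\hat y$ evaluated at the left node,

$$\|u\|_T\asymp|\psi u|+|u_\rho/\psi|\asymp|\hat y| .\tag{28}$$

For the first relation, recall that $\rho_k(T)\asymp\psi^{-2}$, $\mu_k(T)\asymp\psi^2$, and that the potential is bounded on $T$. The upper bound is then Gronwall's inequality. The lower bound follows from (21) and the differential equation. For the second relation, let $\hat y^\psi$ be the vector of $\psi$. Then $\psi u=\hat y_1+\ell_2r^{-k}\hat y_2$ and $u_\rho/\psi=\det(\hat y^\psi,\hat y)/\psi$. These two linear forms in $\hat y$ have bounded coefficients and determinant 1.

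Finally, let $\chi$ vanish for $z\le0$, be linear in $\rho_k$ on $T_0$, and equal 1 beyond $T_0$. Put $v=\chi u$ and $\|v\|_h^2=h_k[v]+\int v^2d\mu_k$. For every real $\varphi$ in the form domain, (21) gives

$$\Big|h_k[v,\varphi]-\epsilon\int v\varphi\,d\mu_k\Big|=\Big|\int_{T_0}\chi_\rho\,(u\varphi_\rho-u_\rho\varphi)\,d\rho_k\Big|\le C\|u\|_{T_0}\|\varphi\|_h .$$

By (28), $\|v\|_h\ge\|u\|_{T_N}\ge c\,2^N\|u\|_{T_0}$. The spectral theorem then yields

$$\min_j\frac{|\lambda_j^k-\epsilon|}{1+\lambda_j^k}\le C\,2^{-N}.$$

Every $E_j(B,z_0)$ is at a distance of at least $G_n/2$ from $E$. Hence $G_n\le C\Lambda^{-k}2^{-N}\le C(nB)^\gamma2^{-cn}$, which implies (10). ∎

## VII. SUMMARY

We have determined the weak-field scaling of the magnetic subbands at the bottom of the spectrum of a Fibonacci superlattice, for arbitrary blocks. One invariant $J$ decides the behavior. For $J=0$ the levels are asymptotically flat and linear in $B$. For $J>0$ their energies and widths both scale as $B^\gamma$, with $1<\gamma<2$ given by (5) and (6), and the gaps between them are exponentially small in the subband index.

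The dispersion found numerically in Ref. [4] therefore has no threshold field in the infinite superlattice. Self-similarity survives in the field, in a form that becomes exact as $B\to0$: dividing $B$ by $\Theta$ multiplies lengths by $\tau^2$ and divides energies by $\Lambda$.

The results concern electrons in a parabolic band and an infinite sequence of layers. We have shown that the functions $F_n$ are periodic and, for $J>0$, positive. We have not computed them or the amplitude of their oscillations.

## APPENDIX: TRANSFER MATRIX METHOD

Here $B=0$. The transfer matrices have determinant 1 and satisfy $M_{f+1}=M_{f-1}M_f$. The Cayley–Hamilton theorem gives, for $t_f=\operatorname{tr}M_f$ [11],

$$M_{f+1}=t_fM_{f-1}-M_{f-2}^{-1},\qquad t_{f+1}=t_ft_{f-1}-t_{f-2}.\tag{A1}$$

The commutators $K_f=M_{f-1}M_fM_{f-1}^{-1}M_f^{-1}$ satisfy $K_{f+1}=K_f^{-1}$. At $E=E_*$, Fricke's identity for their trace reads

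$$J=t_{f-1}^2+t_f^2+t_{f+1}^2-t_{f-1}t_ft_{f+1}-4 .\tag{A2}$$

### Convergence of the traces

The word $W_2^3$ occurs in $W_6$. By substitution, $W_f^3$ occurs in the superlattice for every $f\ge2$. At $E_*$ the numbers $D(W_f)$, $D(W_f^2)=t_fD(W_f)$ and $D(W_f^3)=(t_f^2-1)D(W_f)$ are all positive. Hence $t_f>1$ for $f\ge2$.

By (A1), the differences $\delta_f=t_f-t_{f-2}$ obey

$$\delta_{f+2}+\delta_f=(1+t_f)\,\delta_{f+1}.\tag{A3}$$

Suppose that $|\delta_{f+1}|>|\delta_f|$ for some $f\ge2$. Then all later differences have the sign of $\delta_{f+1}$ and increase in modulus. This sign is positive, because the traces are bounded below. So for some $j$ we have

$$t_j>1,\qquad t_{j+1}>1,\qquad 0<\delta_j<\delta_{j+1}.$$

These inequalities persist in a neighborhood of $E_*$, and by (A3) they propagate to all larger $j$. However, the lowest Dirichlet eigenvalue of $W_j$ tends to $E_*$ as $j\to\infty$. At that eigenvalue $M_j$ is triangular with a negative diagonal, so $t_j\le-2$. This is a contradiction.

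Thus $|\delta_f|$ is non-increasing, and (A3) gives $|\delta_{f+1}|\le|\delta_f|/t_f$. Since $t_ft_{f+1}=t_{f+2}+t_{f-1}>2$ for $f\geq3$, we get $|\delta_{f+2}|\le|\delta_f|/2$. Therefore $t_{2k}\to t_a$ and $t_{2k-1}\to t_b$ exponentially fast, with $t_a,t_b\ge1$.

By (A1), $t_a+t_b=t_at_b$. Call this number $P$. Then $P\ge4$, and (A2) becomes

$$J=t_a^2+t_b^2-t_at_b-4=(P-4)(P+1).\tag{A4}$$

So $J\ge0$, and $P$ is given by (5). From now on let $J>0$. Since $(t_a-1)(t_b-1)=1$ and $P>4$, one of $t_a,t_b$ lies in $(1,2)$ and the other exceeds 2.

### Convergence of the matrices

The commutator $K_0$ has trace $2+J>2$. Choose $v_1,v_2$ so that $K_0=\operatorname{diag}(\alpha,1/\alpha)$, where $\alpha>0$ and $\alpha\neq1$. The matrix $K_fM_f$ is conjugate to $M_f$, so $\operatorname{tr}(K_fM_f)=t_f$. It follows that the diagonal entries of $M_f$ are $t_f/(1+\alpha)$ and $\alpha t_f/(1+\alpha)$, in an order that depends only on the parity of $f$. Consequently

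$$M_f^{12}M_f^{21}=\frac{t_f^2}{4+J}-1 .$$

By (A4), the limits of this product along even and odd $f$ are $t_b(t_a-t_b)/(4+J)$ and $t_a(t_b-t_a)/(4+J)$. Neither is zero.

The diagonal entries of $M_{f+1}=M_{f-1}M_f$ show that $M_{f-1}^{12}M_f^{21}$ and $M_{f-1}^{21}M_f^{12}$ converge exponentially along each parity. Their limits are nonzero, because the limit of their product is. The same is then true of $M^{12}_{f-1}/M^{12}_f$. Hence there is $r'\neq0$ such that $r'^{-k}M_{2k}^{12}$ and $r'^{-k}M_{2k-1}^{12}$ converge exponentially to nonzero limits $\xi_a$ and $\xi_b$.

By (A1), $M_{f+1}^{12}=t_fM^{12}_{f-1}+M^{12}_{f-2}$. In the limit, $(r'-t_a)\xi_b=\xi_a/r'$ and $(r'-t_b)\xi_a=\xi_b$, so

$$(r'-1)\big[r'^2-(P-1)r'+1\big]=0 .\tag{A5}$$

If $r'=1$, the matrices converge along each parity. Then $M_{2k+1}=M_{2k-1}M_{2k}$ forces $M_{2k}\to1$, contrary to $\xi_a\ne0$. So $r'=r^{\pm1}$. Replacing $(v_1,v_2)$ by $(v_2,-v_1)$ if necessary, we have $r'=r$.

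This proves the first limit in (12), with an exponential rate. The limits satisfy $S\hat M_aS^{-1}=\hat M_a\hat M_b\hat M_a$ and $S\hat M_bS^{-1}=\hat M_b\hat M_a$. Their commutator is $K_0$, whose trace is not 2, so they have no common eigenvector.

### Convergence of the integrals

Splitting $W_{f+1}$ into its two parts gives $Q_{f+1}=Q_f+M_f^TQ_{f-1}M_f$. The pairs $X_k=(S^kQ_{2k}S^k,\,S^kQ_{2k-1}S^k)$ therefore satisfy $X_{k+1}=\mathcal L_kX_k$. The linear maps $\mathcal L_k$ converge exponentially to the map $\mathcal L$ given by

$$(\mathcal LX)_b=S\big[X_a+\hat M_a^TX_b\hat M_a\big]S,\qquad (\mathcal LX)_a=(\mathcal LX)_b+S(\hat M_b\hat M_a)^TX_a(\hat M_b\hat M_a)S .$$

A power of $\mathcal L$ sends every nonzero pair of positive semidefinite matrices to a positive definite pair. To see this, note that $(\mathcal L^NX)_x$ is a sum of terms $S^NU^TX_{x'}US^N$, one for each letter $x'$ of the level-$N$ word of type $x$. Here $U$ is the product of the matrices $\hat M$ of the preceding letters. For large $N$ this word contains $aa$, $aba$, $bab$ and $baab$. Suppose that the sum has a null vector. If $X_a\ne0$, its kernel is then a line invariant under $\hat M_a$ and $\hat M_b\hat M_a$. If $X_b\ne0$, its kernel is a line invariant under $\hat M_a\hat M_b$ and $\hat M_a^2\hat M_b$. Either case gives a common eigenvector, which is impossible.

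The Perron–Frobenius theorem for cones [20, Chap. 1] now applies. The map $\mathcal L$ has a simple eigenvalue $\Lambda'>0$, larger in modulus than all the others. Its eigenvector is a positive definite pair. Its left eigenvector $\varphi$ satisfies $\varphi(X)\asymp\|X\|$ on semidefinite pairs. Therefore

$$\varphi(X_{k+1})=\Lambda'\varphi(X_k)\,[1+O(e^{-ck})],$$

and $\Lambda'^{-k}\varphi(X_k)$ has a positive limit. The component of $\Lambda'^{-k}X_k$ in the kernel of $\varphi$ tends to zero, because $\mathcal L/\Lambda'$ has spectral radius less than 1 there. So $\Lambda'^{-k}X_k$ converges to a positive definite eigenvector $(\hat Q_a,\hat Q_b)$. The matrices $Q^w_f$ obey the same recursion, and their limit is a positive multiple $\bar w$ of the same pair.

It remains to identify $\Lambda'$. Taking determinants in the $a$ component of the eigenvalue equation shows that $\Lambda'>1$. If the energy is shifted by $q(z)$, variation of constants changes $M_f$ into $M_fU(L_f)$, where

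$$\frac{dU}{dz}=q\,\Omega\,\phi^T\phi\,U,\qquad U(0)=1,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{A6}$$

In particular $dt_f/dE=\operatorname{tr}(M_f\Omega Q_f)$. Since $S^{-1}\Omega=\Omega S$, the quantities $\Lambda'^{-k}dt_f/dE$, for $f=2k$ and $f=2k-1$, converge to $\eta_x=\operatorname{tr}(\hat M_x\Omega\hat Q_x)$.

The symmetric part of $\hat M_x\Omega$ has determinant $1-t_x^2/4$. For the type with $t_x<2$ it is therefore definite, and $\eta_x\ne0$. Differentiating (A1) and passing to the limit gives

$$(\Lambda'-t_a)\eta_b=(t_b-1/\Lambda')\eta_a,\qquad (\Lambda'-t_b)\eta_a=(t_a\Lambda'-1)\eta_b .$$

This system has a nonzero solution only if

$$(\Lambda'-1)\big[\Lambda'^2-(2P-1)\Lambda'+1\big]=0 .$$

As $\Lambda'>1$, we conclude that $\Lambda'=\Lambda$. This completes the proof of (12).
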